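# TESTING PAIRWISE INDEPENDENCE OVER LARGE ALPHABETS

Claude

*Autonomous unpublished manuscript*

*Abstract:* Distributions with limited independence are basic objects in hashing, derandomization and experimental design. Testing for this property requires a closeness theorem, which says that a distribution with nearly correct margins is near one with exactly correct margins. To our knowledge, all such theorems either concern bits or deteriorate with the alphabet size $q$. We remove this dependence. For pairwise independence we prove a sharp bound whose constant is free of the alphabet, the dimension $n$ and the marginal laws. Together with a lower bound built from two orthogonal arrays, it shows that testing pairwise uniformity on $[q]^n$ at a small fixed distance takes $\Theta(n^2q)$ samples once $q$ exceeds a fixed power of $n$. For every order $k$, we prove an alphabet-free closeness theorem, show that the optimal dependence of the sample size on $q$ is $q^{k/2}$, and obtain a lower bound of order $n^kq^{k/2}$ for large $q$.

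## 1. Introduction

A distribution on $[q]^n$ is $k$-wise uniform if any $k$ coordinates are independent and uniform. Examples include the orthogonal arrays (OAs) of Rao (1947) and the hash families of Wegman and Carter (1981). In hashing, $n$ is the number of keys and $q$ is the size of the range. The most common case is $k=2$, and $q$ is often very large. We ask how many samples are needed to check this property.

We begin with some notation. Let $\pi=\pi_1\otimes\cdots\otimes\pi_n$ be a product distribution with full support on a finite product space. For a distribution $\mu$ and $S\subseteq[n]$, let $\mu_S$ be its margin on $S$, and put
$$d_k(\mu)=\min\{\mathrm{TV}(\mu,\nu):\ \nu_S=\pi_S\text{ whenever }|S|=k\}.$$
For $\pi$ uniform on $[q]^n$, let $m_k(n,q,\delta)$ be the least number of independent samples from $\mu$ that distinguishes $d_k(\mu)=0$ from $d_k(\mu)\ge\delta$, with both error probabilities at most $1/3$. Unspecified positive constants are denoted by $C$ and $c$, and depend only on their subscripts.

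The binary case has received the most attention. Alon, Goldreich and Mansour (2003) bounded $d_k$ by the sum of the magnitudes of the Fourier coefficients of degrees $1,\ldots,k$. Alon et al. (2007) replaced this sum by the $\ell_2$ norm, up to a logarithmic factor. They obtained a test with $\tilde O(n^k/\delta^2)$ samples and, for $k>2$, a lower bound of order $n^{(k-1)/2}/\delta$. O'Donnell and Zhao (2018) removed the logarithms, and proved a lower bound of order $n/\delta^2$ for $k=2$.

For larger alphabets, the closest work is that of Rubinfeld and Xie (2013). They bound $d_k$ through the magnitudes of about $(nq)^k$ Fourier coefficients, and the sample size of the resulting test grows at least like $q^k$. Hypercontractivity, which underlies the sharp binary bound, also loses a power of $q$.

A single margin can be tested with $O(q^{k/2}/\varepsilon^2)$ samples (Paninski (2008); Acharya, Daskalakis and Kamath (2015)). Testing the margins one by one does not immediately control $d_k$, however. Repairing one margin disturbs the others, and the total cost can far exceed the original error.

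**Example 1.** Let $L\ge2$, $n=L+2$, $u=1/(4L)$ and $Z=\{3,\ldots,n\}$. Identify a point of $\{0,1\}^n$ with its set of ones. Let $\mu$ give mass

- $2u^2$ to $[n]$ and to each two-element subset of $Z$;
- $3u/2$ to each singleton in $Z$;
- $u-2u^2$ to each of $\{1\}$ and $\{2\}$.

The empty set receives the remaining mass. Coordinates 1 and 2 have mean $u$, and the others have mean $2u$. Let $\pi$ be the product of these margins. Every pair is exactly independent except $\{1,2\}$, for which $\mathrm{TV}(\mu_{12},\pi_{12})=2u^2$. Nevertheless $d_2(\mu)\ge u/8$, as verified in Section 2.1.

We show that this square-root loss is the worst possible for pairwise independence, on any product space. A companion $L^2$ bound leads to the sample sizes in Table 1.

**Table 1.** Sample sizes at a small fixed distance $\delta$.

| Setting | Upper bound | Lower bound | Source |
|---|---|---|---|
| $k=2$, $q=2$ | $O(n^2)$ | $\Omega(n)$ | O'Donnell and Zhao (2018) |
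| $k=2$ | $O(n^2q)$ for all $q$ | $\Omega(n^2q)$ for $q\ge C_\delta n^{14}$ | Theorems 3 and 4 |
| fixed $k\ge3$ | $O_n(q^{k/2})$ for all $q$ | $\Omega(n^kq^{k/2})$ for $q\ge C_\delta n^{4k+6}$ | Theorems 3 and 4 |

The order $n^2q$ may be unexpected. Pairwise uniformity consists of about $(nq)^2$ linear constraints, so the usual square-root rule suggests $nq$ samples. The rule fails because the null hypothesis contains OAs with only $q^2$ runs. Their repeated rows create enough noise to hide a violation.

Section 2 gives the closeness theorems, Section 3 the test, and Section 4 the lower bound. Section 5 states what remains open. The proofs are in the Appendix.

## 2. Closeness theorems free of the alphabet

Unmarked expectations and variances are taken under $\pi$. Every function has a Hoeffding (1948) decomposition $f=\sum_{S}f_S$, in which $f_S$ depends only on $x_S$ and has mean zero in each of those coordinates. We say that $f$ has degree at most $k$ if $f_S=0$ for $|S|>k$. With $f=d\mu/d\pi$, define
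$$\Delta_k^2=\sum_{1\le|S|\le k}Ef_S^2,\qquad \tau=\sum_{i<j}\mathrm{TV}(\mu_{ij},\pi_{ij}).$$

If $\nu$ has the same $k$-dimensional margins as $\pi$, then $E_\nu p=Ep$ for every $p$ of degree at most $k$. Hence
$$d_k(\mu)\ge E_\mu\min(p,1)-Ep\quad\text{for every }p\ge0\text{ of degree at most }k.\tag{2.1}$$

### 2.1. Pairwise independence

**Theorem 1.** *There is an absolute constant $C$ such that, for every $n\ge2$, every finite product space with reference distribution $\pi$, and every $\mu$,*
$$d_2(\mu)\le C\sqrt{\tau},\tag{2.2}$$
$$d_2(\mu)\le C\left(\Delta_2\sqrt{1+\log J}+\frac1J\right)\quad\text{for all }J\ge1.\tag{2.3}$$
*In particular, $d_2(\mu)\le 2C\Delta_2\sqrt{\log(e/\Delta_2)}$ when $0<\Delta_2\le1$.*

By duality, (2.1) is an equality for a suitable $p$. Over a large alphabet, this $p$ may take huge values on rare pairs of symbols, so small marginal errors need not have a small effect on its mean. We show that all its pair terms can be cut down to height $O(J)$ simultaneously, at the price of adding a function of degree two with mean $O(1/J)$.

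To verify Example 1, take
$$p(x)=\tfrac12\Big\{(1-x_1-x_2)\sum_{l\in Z}x_l+Lx_1x_2\Big\}.$$
This function is nonnegative everywhere and at most one on the support of $\mu$. Only the term $x_1x_2$ has different means under $\mu$ and $\pi$, so (2.1) gives $d_2(\mu)\ge Lu^2/2=u/8$. Here $\tau=2u^2$ and $\Delta_2=u/(1-u)$. Thus (2.2) is sharp up to its constant, and the bound in $\Delta_2$ is sharp up to the logarithm.

The same holds for uniform margins on $q=4L$ symbols. Assign one symbol to the value 1 in the first two coordinates, and two symbols in the other coordinates. Assign the remaining symbols to the value 0, and replace each bit independently by a uniform symbol assigned to it.

### 2.2. Higher orders

Let $N=\sum_{j=0}^k\binom nj$. For general $k$ we obtain a weaker modulus, which is still free of the alphabet.

**Theorem 2.** *Let $1\le k\le n$ and $0<\varepsilon<1$. On any finite product space, if $\mathrm{TV}(\mu_S,\pi_S)\le\varepsilon$ for every $S$ of size $k$, then*
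$$d_k(\mu)\le\frac{2^{k+3}N^2}{\log(1/\varepsilon)}.$$

Consequently, for fixed $n$ and $k$, an almost $k$-wise independent family with vanishing error approaches an exactly $k$-wise independent one, however fast the alphabet grows.

## 3. A test based on a U-statistic

From now on, $\pi$ is uniform on $[q]^n$ unless stated otherwise. Define the kernel
$$K(x,y)=\sum_{1\le|S|\le k}K_S(x,y),\qquad K_S(x,y)=\prod_{i\in S}\big(q\,I(x_i=y_i)-1\big).$$
It depends only on the number of coordinates in which $x$ and $y$ agree. Given $0<\theta\le1$, the test is as follows.

**Step 1.** Draw $X^1,\ldots,X^m$ independently from $\mu$.

**Step 2.** Compute $U=\binom m2^{-1}\sum_{a<b}K(X^a,X^b)$.

**Step 3.** Reject if $U>\theta/2$.

For bits, this is the statistic of O'Donnell and Zhao (2018). Theorems 1 and 2 allow its threshold to be chosen independently of $q$.

**Theorem 3.** *For all $n\ge k\ge2$, $q\ge2$ and $0<\delta\le1$,*
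$$m_2(n,q,\delta)\le C\,\frac{n^2q\log(e/\delta)}{\delta^2},\qquad m_k(n,q,\delta)\le CN\,e^{2^{k+4}N^2/\delta}\,(q+1)^{k/2}.$$

Testing the first $k$ coordinates alone needs order $q^{k/2}$ samples at a small fixed distance (Paninski (2008)). The exponent of $q$ is therefore optimal for every $k$.

Theorem 1 also covers unknown margins, by taking $\pi$ to be the product of the margins of $\mu$ on their supports. Suppose $\mu$ is $\delta$-far from every pairwise independent distribution. By (2.2), some $\mu_{ij}$ is $c\delta^2/n^2$-far from the product of its margins, and hence at least a third as far from every product. Acharya, Daskalakis and Kamath (2015) distinguish products on $[q]^2$ from distributions $\varepsilon$-far from all products with $O(q/\varepsilon^2)$ samples. Repeating their test $O(\log n)$ times on each pair thus tests pairwise independence with $O(n^4q\,\delta^{-4}\log n)$ samples.

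## 4. A lower bound from orthogonal arrays

We divide the alphabet into groups, choose a combination of groups from an OA, and then sample inside the chosen cell. Sampling schemes of this form were used for integration by Owen (1992) and for incomplete U-statistics by Kong and Zheng (2021). Here each cell carries its own random distribution, which contains a second OA. The inner OA supplies heavy atoms that mask a perturbation, a device familiar from lower bounds for two-sample testing (Batu et al. (2013); Valiant (2011)).

Let $n>k\ge2$ and $q\ge8n^{k+1}$. Choose powers of two $r$ and $s$ such that
$$2n^k\le r<4n^k,\qquad q/2<rs\le q.$$
Then $r,s\ge n$. Identify $rs$ of the symbols with $\mathbb F_s\times\mathbb F_r$, and call the first component the group of the symbol. The other symbols are called spare.

Let $\mathcal C\subset\mathbb F_s^n$ consist of the evaluations, at $n$ fixed distinct points, of the polynomials of degree less than $k$. This is the OA of Bush (1952). It has strength $k$ and $M=s^k$ rows, and two distinct rows agree in fewer than $k$ places. Define $G\subset\mathbb F_r^n$ in the same way from the polynomials of degree at most $k$. Then $\dim G=k+1$, and any $k+1$ coordinate forms on $G$ are linearly independent.

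Let $\Lambda$ be the set of nonzero linear forms on $G$ that lie in the span of some $k$ coordinate forms. Let $\Lambda'$ be the set of all other nonzero linear forms; the Appendix shows that it is nonempty. Fix a nontrivial additive character $\psi:\mathbb F_r\to\{-1,1\}$. For $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, define a random distribution $\mu$ as follows.

**Step 1.** Independently for each row $v\in\mathcal C$, choose $\ell_v\in\Lambda'$, $a_v\in\mathbb F_r$, $\lambda_v\in\Lambda$ and $\omega_v\in\{-1,1\}$, independently and uniformly. Define a density with respect to the uniform distribution on $G$ by
$$h_v(y)=1+\alpha\big\{r\,I(\ell_v(y)=a_v)-1\big\}+\beta\,\omega_v\,\psi(\lambda_v(y)).\tag{4.1}$$
These choices are made once, and determine $\mu$.

**Step 2.** To draw an observation, choose $v$ uniformly from $\mathcal C$, draw $y$ from $h_v$, and set $x_i=(v_i,y_i)$.

**Step 3.** Independently keep each coordinate with probability $\kappa=rs/q$, and otherwise replace it by a uniform spare symbol.

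When $\beta=0$, the distribution $\mu$ is always $k$-wise uniform. When $\beta>0$, each cell violates uniformity on a hidden set of coordinates. A slight change in $\alpha$ makes this violation nearly invisible to two observations from the same cell.

**Theorem 4.** *Let $n>k\ge2$, $q\ge8n^{k+1}$ and $0<\delta\le2^{-k-4}$. Then*
$$m_k(n,q,\delta)\ge c_k\min\left\{\frac{n^kq^{k/2}}{\delta^2},\ \Big(\frac q{n^k}\Big)^{2k/3}\right\}.$$
*The first term is the minimum when $q\ge n^{4k+6}\delta^{-12/k}$.*

Theorems 3 and 4 together give the following.

**Corollary 1.** *For $n\ge3$, $0<\delta\le1/64$ and $q\ge n^{14}\delta^{-6}$,*
$$c\,\frac{n^2q}{\delta^2}\ \le\ m_2(n,q,\delta)\ \le\ C\,\frac{n^2q\log(e/\delta)}{\delta^2}.$$

## 5. Conclusion

Approximate $k$-wise independence implies closeness to exact $k$-wise independence uniformly in the alphabet. For $k=2$, the bound is also free of the dimension and has the optimal square-root form. It yields the exact order in $n$ and $q$ of the sample size for testing pairwise uniformity over large alphabets.

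Three questions are not settled here.

(i) The bounds in Corollary 1 differ by a factor $\log(e/\delta)$. We do not know whether the logarithm in (2.3) is necessary.

(ii) The matching lower bound requires $q\ge n^{14}\delta^{-6}$. We have not optimized this condition, and we do not determine the sample size for smaller alphabets.

(iii) For $k\ge3$, our upper bound is optimal in $q$ but exponential in a power of $n$. It remains open whether Theorem 2 holds with a bound of the form $n^{C_k}\varepsilon^{c_k}$.

## Appendix. Proof of Theorems

Lemmas 1–4 and the proofs of Theorems 1 and 2 concern an arbitrary reference product distribution $\pi$. Lemma 1 is the standard linear programming duality for bounded independence; see Bazzi (2009) and O'Donnell and Zhao (2018).

**Lemma 1.** *Given $\mu$ and $k$, there is a function $g$ with values in $[0,1]$ having the following property. Let $p$ have the least mean among the functions of degree at most $k$ that majorize $g$. Then $0\le Ep\le1$, and every $p'\ge g$ of degree at most $k$ satisfies*
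$$d_k(\mu)\le(E_\mu p'-Ep')+(Ep'-Ep).\tag{A.1}$$

*Proof.* We have $\mathrm{TV}(\mu,\nu)=\max_{0\le g\le1}(E_\mu g-E_\nu g)$. By the minimax theorem, some $g$ satisfies $d_k(\mu)=E_\mu g-\max_\nu E_\nu g$, where $\nu$ ranges over the distributions with the prescribed margins. Linear programming duality gives $\max_\nu E_\nu g=Ep$. Now use $E_\mu g\le E_\mu p'$. Finally, $p\ge0$, and the constant 1 majorizes $g$. ∎

For a symmetric array $A$ and $T\subseteq[n]$, write $A(T)=\sum_{i<j;\ i,j\in T}A_{ij}$. For a vector $b$, write $b(T)=\sum_{i\in T}b_i$.

**Lemma 2.** *Let $B>0$, and suppose $A(T)\ge-B$ for every $T\subseteq[n]$. Then the array $\min(A_{ij},3B)$ has the same property.*

*Proof.* It suffices to lower one entry $A_{ij}>3B$ to $3B$, and then repeat. Only sets $T=W\cup\{i,j\}$ with $i,j\notin W$ are affected. Apply the hypothesis to $W'\cup\{i\}$, where $W'$ is a uniform random subset of $W$, and take expectations:
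$$\tfrac14A(W)+\tfrac12\sum_{l\in W}A_{il}\ge-B.$$
Adding the same inequality for $j$ and multiplying by two gives $A(W)+\sum_{l\in W}(A_{il}+A_{jl})\ge-4B$. The new value of $A(T)$ is therefore at least $-4B+3B$. ∎

The next lemma records two standard facts. Part (i) is a form of the Marcinkiewicz–Zygmund inequality.

**Lemma 3.**

*(i) Independent centered random vectors $\xi_j$ in a Euclidean space satisfy $E(\sum_j\|\xi_j\|^2)^{1/2}\le4E\|\sum_j\xi_j\|$.*

*(ii) If $Z\ge0$, $\mathrm{Var}(Z)\le aEZ$ and $E\sqrt Z\le a'$, then $EZ\le8\max(a,a'^2)$.*

*Proof.* (i) Let $Y=\|\sum_j\epsilon_j\xi_j\|$, where the $\epsilon_j$ are independent random signs. Symmetrization gives $EY\le2E\|\sum_j\xi_j\|$. Conditionally on the $\xi_j$, we have $EY^2=\sum_j\|\xi_j\|^2$ and $EY^4\le3(EY^2)^2$. Hölder's inequality then gives $EY\ge(EY^2/3)^{1/2}$ conditionally. The claim follows because $2\sqrt3\le4$.

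(ii) If $EZ\ge8a$, Chebyshev's inequality gives $P(Z\ge EZ/2)\ge1/2$. Thus $a'\ge\frac12(EZ/2)^{1/2}$. ∎

For $k=2$, write the Hoeffding decomposition of the function $p$ in Lemma 1 as
$$p(x)=p_0+\sum_ib_i(x_i)+\sum_{i<j}A_{ij}(x_i,x_j),\qquad 0\le p_0\le1.$$
We use $A_{ij}$ and $A_{ji}$ for the same term. Parts (ii)–(iv) below are in the spirit of the moment estimates of Giné, Latała and Zinn (2000); we prove them directly.

**Lemma 4.** *The following hold with absolute constants.*

*(i) $|b_i|\le1$ and $A_{ij}\ge-3$.*

*(ii) $\sigma^2:=\sum_iEb_i^2\le C$.*

*(iii) $\sum_{j\ne i}E\{|A_{ij}|\,I(|A_{ij}|>1)\mid x_i=a\}\le C$ for all $i$ and $a$.*

*(iv) $\sum_{i<j}E\min(A_{ij}^2,1)\le C$.*

*Proof.* Since $p\ge0$, for every $x$ and $T$ we have
$$p_0+b(T)+A(T)=E(p\mid x_T)\ge0.\tag{A.2}$$

(i) Taking $T=\{i\}$ gives $b_i\ge-1$. Let $\bar p\ge0$ be the average of $p$ over coordinate $i$, so that $p-\bar p=b_i+\sum_{j\ne i}A_{ij}$. For a symbol $a$, the function
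$$p+I(x_i=a)(\bar p+1-p)$$
has degree at most two. It equals $p$ when $x_i\neq a$ and is at least one otherwise, so it majorizes $g$. Its mean is $Ep+\pi_i(a)\{1-b_i(a)\}$. Minimality gives $b_i(a)\le1$. Taking $T=\{i,j\}$ in (A.2) now gives $A_{ij}\ge-3$.

(ii) Averaging (A.2) over all $T$ shows that $\tilde p=p_0+\frac12\sum b_i+\frac14\sum A_{ij}$ is nonnegative, with mean $p_0$. Because $\sum b_i=4\tilde p-p-3p_0$, we have $E|\sum b_i|\le8$. For $Z=\sum b_i^2$, Lemma 3(i) gives $E\sqrt Z\le32$. The summands are independent and lie in $[0,1]$, so $\mathrm{Var}(Z)\le EZ$. Apply Lemma 3(ii).

(iii) Fix $x_i=a$. The variables $\xi_j=A_{ij}$, for $j\ne i$, are then independent and centered. Their sum is $p|_{x_i=a}-\bar p-b_i(a)$, whose $L^1$ norm is at most $2+1+1$. Hence $E(\sum\xi_j^2)^{1/2}\le16$. Lemma 3(ii), applied to $\sum\min(\xi_j^2,1)$, gives an absolute constant $C_1$ with
$$\sum_{j\ne i}E\{\min(A_{ij}^2,1)\mid x_i=a\}\le C_1.\tag{A.3}$$
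Let $n_j$ be the number of $l\notin\{i,j\}$ with $|\xi_l|>1$. It is independent of $\xi_j$, and $En_j\le C_1$. Also,
$$\sum_j\frac{|\xi_j|\,I(|\xi_j|>1)}{1+n_j}\le\max_j|\xi_j|.$$
Taking expectations and using Jensen's inequality proves (iii), with constant $16(1+C_1)$.

(iv) Let $Y_{ij}=\min(A_{ij}^2,1)$. By considering a random bipartition, choose $V\subseteq[n]$ such that $Z=\sum_{i\in V,\,j\notin V}Y_{ij}$ satisfies $EZ\ge\frac12\sum_{i<j}EY_{ij}$. The function
$$\sum_{i\in V,\,j\notin V}A_{ij}=p-E(p\mid x_V)-E(p\mid x_{V^c})+p_0$$
has $L^1$ norm at most 4. Apply Lemma 3(i) to the scalars $\sum_{j\notin V}A_{ij}$, for $i\in V$, conditionally on $x_{V^c}$. Apply it again to the vectors $(A_{ij})_{i\in V}$, for $j\notin V$, conditionally on $x_V$. This gives $E\sqrt Z\le64$.

Let $z_i(x_i)$ be the conditional mean, given $x_i$, of the sum of the terms of $Z$ that involve $i$. By (A.3), $z_i\le C_1$, and clearly $\sum_iEz_i=2EZ$. Terms with disjoint indices are independent, and two terms sharing only $i$ are independent given $x_i$. Hence
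$$\mathrm{Var}(Z)\le EZ+\sum_iEz_i^2\le(1+2C_1)EZ.$$
Lemma 3(ii) completes the proof. ∎

**Proof of Theorem 1.** Put $\rho_{ij}=2(b_ib_j+b_i^2b_j^2)$, so that $|\rho_{ij}|\le4$. For $T\subseteq[n]$, let $w=\sum_{i\in T}b_i^2$. Since $b_i^4\le b_i^2$,
$$1+\rho(T)=1+b(T)^2-w+w^2-\sum_{i\in T}b_i^4\ \ge\ b(T)^2+(w-1)^2\ \ge\ b(T)^2.\tag{A.4}$$
Let $R=1+\rho([n])$. Then $0\le R\le1+(\sum b_i)^2+(\sum b_i^2)^2$. By independence and $|b_i|\le1$, we have $E(\sum b_i)^4\le3\sigma^4+\sigma^2$ and $E\exp(\sum b_i^2)\le\exp\{(e-1)\sigma^2\}$. Lemma 4(ii) therefore gives $ER^2\le C$.

For $J\ge1$, define a function of degree at most two by
$$p_J=p+\frac{2R}J-\sum_{i<j}(A_{ij}-18J)_+.$$

*The function $p_J$ majorizes $g$.* Fix $x$. If no $A_{ij}$ exceeds $18J$, then $p_J\ge p\ge g$ at $x$. Suppose that at least one does, and put $A'=A+\rho/J$. By (A.2) and (A.4), for every $T$,
$$A'(T)\ge-1-b(T)+\frac{b(T)^2-1}J\ge-2-\frac J4\ge-3J.$$
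Lemma 2 gives $\sum_{i<j}\min(A'_{ij},9J)\ge-3J$. Now write
$$p_J=p_0+\frac1J+\Big\{b([n])+\frac RJ\Big\}+\sum_{i<j}\Big\{\min(A_{ij},18J)+\frac{\rho_{ij}}J\Big\}.$$
The first expression in braces is at least $-J/4$, by (A.4). A term of the last sum equals $A'_{ij}$ if $A_{ij}\le18J$. Otherwise it is at least $14J\ge\min(A'_{ij},9J)+5J$. Hence $p_J\ge-J/4-3J+5J>1\ge g$ at $x$.

*Mean and tails.* The minimality of $p$ gives $Ep_J\ge Ep$. By the definition of $p_J$, it follows that for every $J\ge1$,
$$Ep_J-Ep\le\frac CJ,\qquad \sum_{i<j}E(A_{ij}-18J)_+\le\frac CJ.\tag{A.5}$$
For $t\ge36$, take $J=t/36$ and use $I(A_{ij}>t)\le(2/t)(A_{ij}-t/2)_+$. For $18\le t<36$, use Lemma 4(iv). We obtain
$$\sum_{i<j}P(A_{ij}>t)\le C/t^2\qquad(t\ge18).\tag{A.6}$$

*Proof of (2.2).* Up to a constant, $p_J$ is the sum of the functions $b_i$, with values in $[-1,1]$, and of functions of two coordinates with values in $[-11,18J+8]$. Also $\sum_i\mathrm{TV}(\mu_i,\pi_i)\le2\tau$. Thus $E_\mu p_J-Ep_J\le41J\tau$. By (A.1) and (A.5), $d_2(\mu)\le41J\tau+C/J$. If $0<\tau\le1$, take $J=\tau^{-1/2}$. The other cases are trivial.

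*Proof of (2.3).* Let $\tilde A_{ij}=\min(A_{ij},18J)$ and
$$e_i(x_i)=\sum_{j\ne i}E\{(A_{ij}-18J)_+\mid x_i\}.$$
The first-order Hoeffding components of $\sum\tilde A_{ij}$ are $Ee_i-e_i$. Its second-order components are orthogonal projections of the $\tilde A_{ij}$. Hence
$$\mathrm{Var}\Big(\sum_{i<j}\tilde A_{ij}\Big)\le\sum_iEe_i^2+\sum_{i<j}E\tilde A_{ij}^2.$$
Lemma 4(iii) gives $0\le e_i\le C$, and (A.5) gives $\sum_iEe_i\le C$. The first sum is therefore bounded. By Lemma 4(i), Lemma 4(iv) and (A.6),
$$\sum_{i<j}E\tilde A_{ij}^2\le324\sum_{i<j}E\min(A_{ij}^2,1)+\int_{18}^{18J}2t\sum_{i<j}P(A_{ij}>t)\,dt\le C(1+\log J).$$
Since $\sigma^2$ and $ER^2$ are bounded, $\mathrm{Var}(p_J)\le C(1+\log J)$. Orthogonality and the Cauchy–Schwarz inequality give $E_\mu p_J-Ep_J\le\Delta_2\mathrm{Var}(p_J)^{1/2}$. Now (A.1) and (A.5) yield (2.3). The last assertion of the theorem follows with $J=1/\Delta_2$. ∎

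**Proof of Theorem 2.** Take $g$ and $p=\sum_{|S|\le k}p_S$ from Lemma 1. Each $p_S$ is a signed sum of at most $2^k$ conditional expectations of $p$, so $E|p_S|\le2^k$. For $t\ge1$, put
$$p^{(t)}=\sum_{|S|\le k}\big\{p_SI(|p_S|\le t)+(1+Nt)I(|p_S|>t)\big\},\qquad \gamma(t)=\sum_{|S|\le k}P(|p_S|>t).$$
Let $\mathcal G$ be the event that all $|p_S|\le t$. On $\mathcal G$ we have $p^{(t)}=p$, and off $\mathcal G$ we have $p^{(t)}\ge1$. So $p^{(t)}\ge g$. Since $p\ge0$ and $P(\mathcal G^c)\le\gamma(t)$,
$$Ep^{(t)}\le E(pI_{\mathcal G})+Nt\gamma(t)+(1+Nt)\gamma(t)\le Ep+3Nt\gamma(t).$$
Each summand of $p^{(t)}$ depends on at most $k$ coordinates and has range of length at most $3Nt$. Therefore (A.1) gives
$$d_k(\mu)\le3N^2t\varepsilon+3Nt\gamma(t).$$
Because $\int_1^\infty\gamma(t)\,dt\le2^kN$, some $t\in[1,\varepsilon^{-1/2}]$ satisfies $t\gamma(t)\le2^{k+1}N/\log(1/\varepsilon)$. For this $t$, we also have $t\varepsilon\le\sqrt\varepsilon\le1/\log(1/\varepsilon)$. The result follows from $3+6\cdot2^k\le2^{k+3}$. ∎

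**Proof of Theorem 3.** Let $\phi(x)$ list an orthonormal basis of the centered functions of degree at most $k$. Then $K(x,y)=\phi(x)^\top\phi(y)$. Put $z=E_\mu\phi$ and $\Sigma=E_\mu\phi\phi^\top$. The mean of $U$ is $\|z\|^2=\Delta_k^2$, and $H^2:=E_{\mu\otimes\mu}K^2$ is the squared Frobenius norm of $\Sigma$.

The first projection of the kernel has variance at most $z^\top\Sigma z\le H\Delta_k^2$. The variance formula of Hoeffding (1948) gives, for samples from $\mu$ and $m\ge2$,
$$\mathrm{Var}_\mu(U)\le\frac{4H\Delta_k^2}m+\frac{4H^2}{m^2}.$$

For $|T|\le k$, two independent draws from $\mu$ agree on $T$ with probability at most $q^{-|T|}(1+\Delta_k^2)$. Expanding the bound $K_S^2\le\prod_{i\in S}\{q^2I(x_i=y_i)+1\}$ gives $E_{\mu\otimes\mu}K_S^2\le(q+1)^k(1+\Delta_k^2)$. By the triangle inequality,
$$H\le N(q+1)^{k/2}(1+\Delta_k^2)^{1/2}.$$

Suppose that $\Delta_k=0$ or $\Delta_k^2\ge\theta$, and put $D=\max(\Delta_k^2,\theta)$. An error requires $|U-\Delta_k^2|\ge D/2$. By Chebyshev's inequality, its probability is at most
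$$\frac{16H}{mD}+\frac{16H^2}{m^2D^2}.$$
Since $(1+\Delta_k^2)^{1/2}/D\le\sqrt2/\theta$, this is at most $1/3$ when $m\ge CN(q+1)^{k/2}/\theta$.

It remains to choose $\theta$. If $d_k(\mu)=0$, then $\Delta_k=0$. If $d_2(\mu)\ge\delta$, then (2.3), with $J$ a large constant multiple of $1/\delta$, gives $\Delta_2^2\ge c\delta^2/\log(e/\delta)$. For general $k$, every $k$-dimensional margin satisfies $\mathrm{TV}(\mu_S,\pi_S)\le\Delta_k$. Theorem 2 then shows that $d_k(\mu)\ge\delta$ implies $\Delta_k^2\ge\exp(-2^{k+4}N^2/\delta)$. These two values of $\theta$ give the two bounds. ∎

**Proof of Theorem 4.** Let $B=\binom nk$, so that $B\le r/2$. The set $\Lambda\cup\{0\}$ is a union of $B$ distinct hyperplanes in a space of dimension $k+1$. The union bound and Bonferroni's inequality give
$$B(r^k-1)\ge|\Lambda|\ge B(r^k-1)-\binom B2r^{k-1}\ge\frac{Br^k}2.$$
In particular, $\Lambda'$ is nonempty. Both sets are closed under multiplication by nonzero scalars. We repeatedly use the identity
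$$r\,I(\ell(y)=a)-1=\sum_{t\in\mathbb F_r\setminus\{0\}}\psi\big(t\ell(y)-ta\big).\tag{A.7}$$

For the null ensemble, use the parameters $(1/2,0)$ in (4.1). For the alternative ensemble, use $(\alpha_1,\beta)$, where
$$\beta=2^{k+1}\delta\le\frac18,\qquad \eta=\frac{\beta^2}{|\Lambda|},\qquad \alpha_1=\Big(\frac14+\frac{\eta|\Lambda'|}{r-1}\Big)^{1/2}.$$
Here $\alpha_1^2\le1/4+4\beta^2/B\le5/16$, so $\alpha_1+\beta<1$.

*Every null distribution is $k$-wise uniform.* By (A.7), the nonconstant characters appearing in $h_v$ all come from $\Lambda'$. Given $v$, every nontrivial character of any $k$ coordinates of $y$ therefore has mean zero, so these coordinates are uniform. Any $k$ coordinates of $v$ are uniform as well. Step 3 acts independently on the coordinates, and takes the uniform law on the $rs$ symbols to the uniform law on $[q]$.

*Every alternative distribution is far.* For each $v$, choose a set $S_v$ of size $k$ and coefficients with $\lambda_v(y)=\sum_{i\in S_v}\lambda_{v,i}y_i$ on $G$. Let $\mathcal E_v$ be the event that, for all $i\in S_v$, the symbol $x_i$ has the form $(v_i,y_i)$ with $y_i\in\mathbb F_r$. Define, on all of $[q]^n$,
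$$p(x)=\sum_{v\in\mathcal C}I_{\mathcal E_v}(x)\,\frac{1+\omega_v\psi\big(\sum_{i\in S_v}\lambda_{v,i}y_i\big)}2.$$
This function is nonnegative and has degree at most $k$. Its mean under $\pi$ is $M(\kappa/s)^k/2=\kappa^k/2$.

Distinct rows of $\mathcal C$ agree in fewer than $k$ places. For an observation generated from row $v$, only the term indexed by $v$ can therefore be nonzero. Thus $p\le1$ on the support of $\mu$. Orthogonality of characters gives $E_\mu p=\kappa^k(1+\beta)/2$. By (2.1) and $\kappa>1/2$,
$$d_k(\mu)\ge\kappa^k\beta/2\ge\delta.$$

*Observations from one cell.* After averaging over Step 1, a single observation $y$ from row $v$ is uniform on $G$ in both ensembles. For two observations $y,y'$ from that row, put $z=y-y'$. By (A.7), their averaged joint density under the parameters $(\alpha,\beta)$ is
$$w_{\alpha,\beta}(z)=1+\frac{\alpha^2(r-1)}{|\Lambda'|}\sum_{\ell\in\Lambda'}\psi(\ell(z))+\frac{\beta^2}{|\Lambda|}\sum_{\ell\in\Lambda}\psi(\ell(z)).$$
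All other terms vanish on averaging over $a_v$ and $\omega_v$. By the choice of $\alpha_1$,
$$w_{\alpha_1,\beta}(z)-w_{1/2,0}(z)=\eta\sum_{\ell\ne0}\psi(\ell(z))=\eta\big\{r^{k+1}I(z=0)-1\big\}.$$
Under the null, $h_v\ge1/2$, so $w_{1/2,0}\ge1/4$ everywhere. Moreover, $w_{1/2,0}(0)=1+(r-1)/4\ge r/4$. The $\chi^2$ divergence of the alternative pair law from the null pair law thus satisfies
$$\chi^2\le\frac1{r^{k+1}}\cdot\frac{\eta^2r^{2k+2}}{r/4}+4\eta^2\le8\eta^2r^k\le\frac{32\beta^4}{B^2r^k}.\tag{A.8}$$

*The whole sample.* Step 3 cannot increase total variation, so we may omit it. The sequence of the $m$ sampled rows has the same law in both ensembles. Some row occurs at least three times with probability at most $m^3/(6M^2)$.

Condition on a sequence in which no row occurs more than twice, and let $W$ be the number of rows that occur twice. Observations from different rows are conditionally independent, because the choices in Step 1 are independent. The conditional Kullback–Leibler divergence is therefore at most $W\chi^2$. The mean of $W$ is at most $m^2/(2M)$. By Pinsker's inequality, Jensen's inequality and (A.8), the two laws of the sample have total variation distance at most
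$$\frac{m^3}{6M^2}+\Big(\frac{m^2\chi^2}{4M}\Big)^{1/2}\le\frac{m^3}{6M^2}+\frac{\sqrt8\,m\beta^2}{B(rs)^{k/2}}.$$

A test with both error probabilities at most $1/3$ forces this distance to be at least $1/3$. Hence
$$m\ge c\min\big\{M^{2/3},\ B(rs)^{k/2}/\beta^2\big\}.$$
The theorem follows from $M\ge\{q/(8n^k)\}^k$, $B\ge(n/k)^k$, $rs>q/2$ and $\beta=2^{k+1}\delta$. ∎
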